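# Small spheres distinguish Szabó's σ-deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Szabó's *A cornucopia of isospectral pairs of metrics on spheres with different local geometries* (Theorems 3.2 and 3.4 of [Sz3]) is false, so no proof of it, simpler or otherwise, can be given. For solvable groups this was shown by Arias-Marco and Schueth, using heat invariants. We give a short disproof that covers both the nilpotent and the solvable statement and needs no curvature computation. It also decides all the families $N^{(a,b)}$ and $SN^{(a,b)}$ of that paper: two corresponding small spheres are either isometric or not isospectral. We include the known proof that the hypotheses do give isospectrality when the center is replaced by a torus.

---

Many isospectral manifolds with different local geometries come from two-step nilpotent groups. In the constructions of Szabó [Sz1], Gordon and Wilson [GW], Gordon, Gornet, Schueth, Webb and Wilson [GGSWW], and Gordon and Szabó [GSz], the center is divided by a lattice. The Laplacians can then be compared one Fourier mode at a time. Gordon [G] reached spheres by allowing torus actions that are not free.

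In [Sz2, Sz3] Szabó proposed examples on spheres lying in the groups themselves. Fürstenau [Fu] noticed that the intertwining operator of these papers is not well defined, and Szabó offered a replacement in [Sz4].

Arias-Marco and Schueth [AS] then proved that the spectra of small geodesic spheres in a harmonic space determine $|\nabla R|$ at the center. This refutes the examples in quaternionic hyperbolic space and its nonsymmetric companions. Theirs is the closest earlier work, and the idea of letting the radius tend to zero is taken from it. Their proof expands the heat invariant $a_2$ as far as curvature terms of order six and uses an identity of Lichnerowicz. Szabó contested the use of that identity in [Sz5]. The argument below confirms their conclusion about his spheres by an independent route.

### Testing the anticommutator technique

Let $\mathbf v=\mathbb R^k$ and $\mathbf z=\mathbb R^l$. A linear map $J:\mathbf z\to\mathfrak{so}(\mathbf v)$ defines a metric nilpotent group $N_J$ with coordinates $(X,Z)$, and a solvable extension $SN_J$ with a further coordinate $t>0$. A *sphere-type* hypersurface is the smooth boundary of a topological ball, given by an equation in $|X|$, $Z$ and, in the solvable case, $t$. Theorems 3.2 and 3.4 of [Sz3] make the following claim.

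> **Assertion (S).** Let $e\in\mathbf z$ be a unit vector, and suppose that $J_Z=J'_Z$ for $Z\perp e$. Suppose that $A=J_e$ and $A'=J'_e$ are invertible and anticommute with these maps. Suppose also that either $A^2=A'^2=-1$, or $A'=\sigma A$ for an orthogonal involution $\sigma$ commuting with all $J_Z$. Then $J$ and $J'$ induce isospectral metrics on every sphere-type hypersurface, both in the nilpotent groups and in their solvable extensions.

The examples of [Sz3] are built from a linear map $K:\mathbf z\to\mathfrak{so}(m)$. Up to orthogonal conjugation they are

$$J^{(a,b)}=\underbrace{K\oplus\dots\oplus K}_{a}\oplus\underbrace{(-K)\oplus\dots\oplus(-K)}_{b}.$$

We test (S) on small spheres $\Sigma_r$, defined in Section 1. Examples are the spheres $|X|^2+|Z|^2=r^2$ in the nilpotent groups and the geodesic spheres of Damek–Ricci spaces. We write $\Sigma_r^{(a,b)}$ for $\Sigma_r$ with the metric induced by $J^{(a,b)}$.

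**Main Theorem 3.3.** *Let $K$ be arbitrary and $a+b=a'+b'$. The following holds both in the nilpotent groups and in their solvable extensions.*

*(A) If $\{a,b\}=\{a',b'\}$, or if $K$ is orthogonally conjugate to $-K$, then $\Sigma_r^{(a,b)}$ and $\Sigma_r^{(a',b')}$ are isometric.*

*(B) In every other case there is an index $\nu$ such that $\lambda_\nu(\Sigma_r^{(a,b)})-\lambda_\nu(\Sigma_r^{(a',b')})$ has a nonzero limit as $r\to0$.*

The proof has three steps. A rotation of $X$ depending on $Z$ makes the metric Euclidean to first order. First-order perturbation theory then shows that the signs of the blocks affect the eigenvalues coming from quadratic spherical harmonics only through $\pm\frac12\sum_\alpha K_\alpha\otimes K_\alpha$. Finally, a sum of squares separates the two signs.

The tools are standard. The rotation is the radial gauge of gauge theory, and the variation formula is Berger's [Be]. The sum of squares is the device familiar from reflection positivity [DLS]. A related expansion, for the first Neumann eigenvalue of small balls, appears in [FW]. The results of [AS] on general harmonic spaces and on balls are not reproved here.

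## 1. The metrics on the nilpotent and solvable groups

The bracket is defined by $\langle[X,X'],Z\rangle=\langle J_ZX,X'\rangle$. Fix the scaling factor $c>0$ of the solvable extension and put $t=e^{cu}$. The left-invariant metric of $SN_J$ is

$$g_J=e^{-cu}|dX|^2+e^{-2cu}\bigl|dZ-\tfrac12[X,dX]\bigr|^2+du^2. \tag{1.1}$$

The metric of $N_J$ is obtained by putting $c=0$ and deleting the variable $u$. With this convention all computations below cover both cases. We write $n$ for the dimension of the group. The symbol $O_d$ denotes a smooth function or tensor whose coefficients vanish to order $d$ at the origin.

Two kinds of isometries are visible in (1.1). If $U\in\mathrm O(\mathbf v)$, then $X\mapsto UX$ carries $g_J$ to $g_{UJU^{-1}}$. The reflection $\iota:Z\mapsto-Z$ carries $g_J$ to $g_{-J}$.

### The test spheres

Fix a smooth function $\Phi$, invariant under $\mathrm O(\mathbf v)\times\mathrm O(\mathbf z)$, such that

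$$\Phi=(1-\tfrac12cu)|X|^2+(1-cu)|Z|^2+u^2+O_4. \tag{1.2}$$

Let $\Sigma_r$ be the level set $\Phi=r^2$ near the origin. The basic choice is

$$\Phi=e^{-cu/2}|X|^2+e^{-cu}|Z|^2+u^2. \tag{1.3}$$

Its level sets are sphere-type for every $r>0$. In the nilpotent case they are Euclidean spheres.

If $c=1$ and $J_Z^2=-|Z|^2$, then $SN_J$ is a Damek–Ricci space. The distance $d$ from the origin satisfies ([CDKR]; compare [Sz3, (4.26)])

$$4\sinh^2\tfrac d2=4\sinh^2\tfrac u2+\tfrac12(1+e^{-u})|X|^2+e^{-u}|Z|^2+\tfrac1{16}e^{-u}|X|^4. \tag{1.4}$$

The right side has the form (1.2), so these geodesic spheres are included.

### The induced metric

Substitute $X=RY$, where $R=\exp(\frac12J_Z)$. Since $|X|=|Y|$, this preserves $\Phi$. Put

$$\theta=[Y,dY],\qquad C=J_ZJ_{dZ}-J_{dZ}J_Z.$$

The exponential series gives

$$R^{-1}dX=dY+\tfrac12J_{dZ}Y-\tfrac18CY+O_3,\qquad R^{-1}J_{dZ}R=J_{dZ}-\tfrac12C+O_2.$$

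Consequently

$$\begin{aligned}
|dX|^2&=|dY|^2+\langle\theta,dZ\rangle+\tfrac14|J_{dZ}Y|^2-\tfrac14\langle CY,dY\rangle+O_3,\\
\langle[X,dX],dZ\rangle&=\langle\theta,dZ\rangle+\tfrac12|J_{dZ}Y|^2-\tfrac12\langle CY,dY\rangle+O_3,\\
|[X,dX]|^2&=|\theta|^2+O_3.
\end{aligned}$$

When these are inserted in (1.1), the first-order terms involving $J$ cancel. We obtain $g_J=g^0+h^J+O_3$, where $g^0=e^{-cu}|dY|^2+e^{-2cu}|dZ|^2+du^2$ and

$$h^J=cu\langle\theta,dZ\rangle+\tfrac14\bigl(|\theta|^2-|J_{dZ}Y|^2+\langle CY,dY\rangle\bigr). \tag{1.5}$$

Next pull back by the local diffeomorphism

$$\Psi(Y,Z,u)=\bigl((1+\tfrac12cu)Y,\ (1+cu)Z,\ u-\tfrac14c|Y|^2-\tfrac12c|Z|^2\bigr),$$

which is the identity in the nilpotent case. Substitution gives

$$\Psi^*g^0=|dY|^2+|dZ|^2+du^2+O_2,\qquad \Phi\circ\Psi=|Y|^2+|Z|^2+u^2+O_4.$$

Also $\Psi^*h^J=h^J+O_3$, because $h^J$ has quadratic coefficients and $\Psi=\mathrm{id}+O_2$.

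Let $(S,g_S)$ be the round unit sphere in $\mathbb R^n$. By the implicit function theorem, $\Sigma_r$ is parametrized in the new coordinates by $\omega\mapsto\rho(r,\omega)\,\omega$, $\omega\in S$. Here $\rho$ is smooth and $\rho=r+r^3\varphi(\omega)+O(r^4)$.

Let $h^0$ be the sum of $2\varphi g_S$ and the restriction to $S$ of the quadratic Taylor term of $\Psi^*g^0$. It is constructed from $g^0$, $\Psi$ and $\Phi$ alone. We have proved the following.

**Proposition 1.1.** *The metric $r^{-2}g_J$ on $\Sigma_r$ is isometric to a metric*

$$g_S+r^2\,(h^0+h^J|_S)+O(r^3)$$

*on $S$, with a uniform remainder. The tensor $h^0$ is independent of $J$ and invariant under $\mathrm O(\mathbf v)\times\mathrm O(\mathbf z)$.*

## 2. Endomorphism spaces and changes of sign

In [Sz3] the $(a,b)$-families are defined by reversing only the anticommutator $A=K_e$ on the last $b$ blocks. This agrees with our definition up to conjugation. Indeed, $A^2$ commutes with each $F=K_Z$, $Z\perp e$. Hence the orthogonal map $A(-A^2)^{-1/2}$ commutes with $A$ and anticommutes with $F$, and it conjugates $(-A,F)$ to $(-A,-F)$. From now on no anticommutator is needed.

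Let $K_1,\dots,K_l$ be the values of $K$ on an orthonormal basis of $\mathbf z$.

**Lemma 2.1.** *If $K$ is not orthogonally conjugate to $-K$, then some product $K_{\alpha_1}\cdots K_{\alpha_q}$ with $q$ odd has nonzero trace.*

*Proof.* Suppose that all odd products have trace zero. Then $K$ and $-K$ define representations of the free algebra on $l$ generators with equal characters. Both are semisimple, since the generators are skew. In characteristic zero, finite-dimensional semisimple representations with equal characters are isomorphic [L, Ch. XVII, §3].

Thus $PK_\alpha=-K_\alpha P$ for an invertible $P$. Transposing shows that $P^TP$ commutes with every $K_\alpha$. The orthogonal map $P(P^TP)^{-1/2}$ therefore conjugates $K$ to $-K$. ∎

On $\mathbb R^m\otimes\mathbb R^m$ define the symmetric operator

$$T=\sum_\alpha K_\alpha\otimes K_\alpha .$$

**Lemma 2.2.** *Suppose that $K$ is not orthogonally conjugate to $-K$. Let $M$ be any real symmetric $m\times m$ matrix, and let $B=M\otimes1+1\otimes M$. Then for all small $\tau>0$,*

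$$E(\tau):=\operatorname{tr}e^{\tau(B+T/2)}-\operatorname{tr}e^{\tau(B-T/2)}>0.$$

*Proof.* Iterating Duhamel's formula gives the absolutely convergent series

$$e^{\tau(B+V)}=\sum_{q\ge0}\tau^q\int e^{\tau s_0B}Ve^{\tau s_1B}\cdots Ve^{\tau s_qB}\,ds,$$

where the integral is over the simplex $s_i\ge0$, $s_0+\dots+s_q=1$. Take $V=\pm T/2$, and use $e^{sB}=e^{sM}\otimes e^{sM}$ and $\operatorname{tr}(P\otimes P)=(\operatorname{tr}P)^2$. The even terms cancel, leaving

$$E(\tau)=2\sum_{q\text{ odd}}\Bigl(\frac\tau2\Bigr)^q\sum_{\alpha_1,\dots,\alpha_q}\int\Bigl(\operatorname{tr}\bigl(e^{\tau s_0M}K_{\alpha_1}e^{\tau s_1M}\cdots K_{\alpha_q}e^{\tau s_qM}\bigr)\Bigr)^2ds.$$

Every term is nonnegative. The term belonging to the product from Lemma 2.1 is positive for small $\tau$. ∎

## 3. Spectral theorems on sphere-type manifolds

### Perturbing the quadratic harmonics

We take the Laplacian to be nonnegative and list its eigenvalues, with multiplicity, as $0=\lambda_0<\lambda_1\le\cdots$. On $S$ we have $\lambda_1=\dots=\lambda_n=n-1$. The next eigenvalue is $2n$, and its eigenspace $H$ consists of the harmonic quadratic forms on $\mathbb R^n$.

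For a symmetric 2-tensor $h$ on $S$, define a symmetric operator $Q(h)$ on $H$ by

$$\langle Q(h)f,f\rangle=\int_S\Bigl(-h(\nabla f,\nabla f)+\tfrac12(\operatorname{tr}h)\bigl(|\nabla f|^2-2nf^2\bigr)\Bigr). \tag{3.1}$$

This is the first variation of $\int(|\nabla f|^2-2nf^2)$ with respect to the metric. It is linear in $h$, and $Q(h)$ commutes with every isometry of $S$ that preserves $h$.

The standard perturbation theorem ([Be]; see also [EI, §2]) states that the eigenvalues of $g_S+sh$ issuing from $2n$ are $2n+s\mu_j+O(s^2)$. Here $\mu_1\le\dots\le\mu_{\dim H}$ are the eigenvalues of $Q(h)$.

By the min–max principle, the remainder in Proposition 1.1 changes each eigenvalue by a factor $1+O(r^3)$. Undoing the rescaling gives the following.

**Proposition 3.1.** *If $\mu_j$ are the ordered eigenvalues of $Q(h^0+h^J)$, then*

$$\lambda_{n+j}(\Sigma_r)=\frac{2n}{r^2}+\mu_j+O(r),\qquad 1\le j\le\dim H.$$

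### The dependence on the signs

Let $p=a+b$ and write $\mathbf v=\mathbf v_1\oplus\dots\oplus\mathbf v_p$, where each $\mathbf v_i=\mathbb R^m$. Then $J^{(a,b)}=\bigoplus\varepsilon_iK$ with $\varepsilon_i=\pm1$. Let $\theta^i$ be the $\mathbf z$-valued form with components $\theta^i_\alpha=\langle K_\alpha Y_i,dY_i\rangle$. Since $\theta=\sum\varepsilon_i\theta^i$, formula (1.5) becomes

$$h^0+h^J=h^*+\sum_i\varepsilon_i\,\ell_i+\sum_{i<j}\varepsilon_i\varepsilon_j\,\gamma_{ij}, \tag{3.2}$$

where

$$\ell_i=cu\langle\theta^i,dZ\rangle,\qquad \gamma_{ij}=\tfrac12\langle\theta^i,\theta^j\rangle,\qquad h^*=h^0+\sum_i\beta_i,$$

$$\beta_i=\tfrac14\Bigl(|\theta^i|^2-|K_{dZ}Y_i|^2+\bigl\langle(K_ZK_{dZ}-K_{dZ}K_Z)Y_i,dY_i\bigr\rangle\Bigr).$$

None of these tensors depends on the signs, and each is invariant under every reflection $Y_i\mapsto-Y_i$. Their operators therefore preserve the decomposition of $H$ by parity,

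$$H=H_0\oplus\bigoplus_iH_i\oplus\bigoplus_{i<j}H_{ij}.$$

The elements of $H_0$ are even in every $Y_i$. Those of $H_i$ are bilinear in $Y_i$ and $(Z,u)$. Those of $H_{ij}$ are bilinear in $Y_i$ and $Y_j$. We identify $H_{ij}$ with $\mathbb R^m\otimes\mathbb R^m$ by $\xi\otimes\eta\mapsto\langle\xi,Y_i\rangle\langle\eta,Y_j\rangle$, which is an isometry up to a constant factor.

On $S$, the form $\theta^i_\alpha$ is dual to the Killing field $K_\alpha Y_i$. Let $D^i_\alpha$ be differentiation along this field. It is skew-adjoint and preserves $H$. We examine the three kinds of terms in (3.2).

**(a) The terms $\gamma_{ij}$.** The Killing fields of different blocks are pointwise orthogonal, so $\operatorname{tr}\gamma_{ij}=0$. Integrating (3.1) by parts gives

$$Q(\gamma_{ij})=\tfrac12\sum_\alpha D^i_\alpha D^j_\alpha.$$

This operator kills every monomial that does not involve both $Y_i$ and $Y_j$. It therefore equals $T/2$ on $H_{ij}$ and vanishes on the other summands.

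**(b) The term $h^*$ on $H_{ij}$.** The tensor $h^*-\beta_i-\beta_j$ is invariant under $\mathrm O(\mathbf v_i)\times\mathrm O(\mathbf v_j)$, so its operator is a scalar on $H_{ij}$. The tensor $\beta_i$ is invariant under $\mathrm O(\mathbf v_j)$, so its operator has the form $M_0\otimes1$ with $M_0$ symmetric. Interchanging the two blocks shows that $\beta_j$ contributes $1\otimes M_0$. Absorbing half of the scalar into $M_0$, we get

$$Q(h^*)|_{H_{ij}}=B=M\otimes1+1\otimes M.$$

Since $h^*$ is invariant under permutations of the blocks, the same $M$ serves for all pairs $i<j$.

**(c) The terms $\ell_i$.** These occur only in the solvable case. Let $z_\alpha$ be the coordinates of $Z$. Since $D^i_\alpha z_\alpha=0$, we have $\operatorname{tr}\ell_i=0$. Hence

$$\langle Q(\ell_i)f,f'\rangle=-\frac c2\sum_\alpha\int_Su\Bigl(D^i_\alpha f\,\langle\nabla z_\alpha,\nabla f'\rangle+D^i_\alpha f'\,\langle\nabla z_\alpha,\nabla f\rangle\Bigr).$$

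Suppose that $f$ is $\mathrm O(\mathbf v_i)$-invariant. Then the first term is zero. The second integrates to zero by parts, because $u\langle\nabla z_\alpha,\nabla f\rangle$ is also invariant. So $Q(\ell_i)f=0$.

Moreover, the reflection $\iota$ reverses $\ell_i$ and preserves $h^*$. It therefore anticommutes with $Q(\ell_i)$ and commutes with $Q(h^*)$. These facts settle each summand.

- On $H_j$ with $j\ne i$, all functions are $\mathrm O(\mathbf v_i)$-invariant, so $Q(\ell_i)=0$.
- On every $H_{jj'}$, the reflection $\iota$ is the identity, so $Q(\ell_i)=0$.
- On $H_0$, the $\iota$-odd part is spanned by the functions $uz_\alpha$, which $Q(\ell_i)$ kills. A symmetric operator that interchanges the even and odd parts and kills one of them is zero.
- On $H_i$, the full operator is $Q(h^*)+\varepsilon_iQ(\ell_i)$. The two choices of sign are conjugate by $\iota$.

Thus the spectra on $H_0$ and on each $H_i$ do not depend on the signs. On $H_{ij}$ the full operator is $B+\varepsilon_i\varepsilon_jT/2$, and exactly $ab$ pairs $i<j$ have $\varepsilon_i\varepsilon_j=-1$. This gives the key identity.

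**Proposition 3.2.** *Let $Q^{(a,b)}=Q(h^0+h^J)$ for $J=J^{(a,b)}$. With $M$ as in (b) and $E$ as in Lemma 2.2,*

$$\operatorname{tr}e^{\tau Q^{(a,b)}}=\operatorname{tr}e^{\tau Q^{(a+b,0)}}-ab\,E(\tau). \tag{3.3}$$

### The main theorem

**Main Theorem 3.3.** *Let $a+b=a'+b'$. If $\{a,b\}=\{a',b'\}$, or if $K$ is orthogonally conjugate to $-K$, then $\Sigma_r^{(a,b)}$ and $\Sigma_r^{(a',b')}$ are isometric. Otherwise, for some $\nu$ with $n<\nu\le n+\dim H$,*

$$\lim_{r\to0}\Bigl(\lambda_\nu(\Sigma_r^{(a,b)})-\lambda_\nu(\Sigma_r^{(a',b')})\Bigr)\ne0,$$

*and so the two spheres are not isospectral for any sufficiently small $r$.*

*Proof.* In the first case $J^{(a',b')}$ is orthogonally conjugate to $J^{(a,b)}$ or to $-J^{(a,b)}$. The isometries noted after (1.1) preserve $\Phi$, so they restrict to $\Sigma_r$.

In the second case $ab\ne a'b'$, because an unordered pair is determined by its sum and product. Lemma 2.2 and (3.3) show that $Q^{(a,b)}$ and $Q^{(a',b')}$ have different spectra. Proposition 3.1 completes the proof. ∎

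**Corollary 3.4.** *For the functions (1.3) and (1.4), the spheres in the second case are non-isospectral for all but countably many $r>0$.*

*Proof.* The induced metrics, transferred to $S$, depend analytically on $r\in(0,\infty)$. For (1.3) this is explicit, and for (1.4) it follows from geodesic polar coordinates. After conjugation by the square root of the volume density, the Laplacians form an analytic self-adjoint family with fixed domain and compact resolvent. By the Rellich–Kato theorem [K, Theorem VII.3.9], each of the two spectra is given, with multiplicities, by a sequence of analytic functions on $(0,\infty)$.

Outside a countable set of radii, two of these functions take the same value only if they are identical. Isospectrality at such a radius would make the two sequences agree up to order. The spheres would then be isospectral for all $r$, contrary to Theorem 3.3. ∎

## 4. Counterexamples and the surviving isospectrality theorem

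### The quaternionic and Cliffordian examples

Let $K_1,K_2,K_3$ be left multiplication by $\mathbf i,\mathbf j,\mathbf k$ on $\mathbb H=\mathbb R^4$. On $\mathbb R^8$ put

$$J_\alpha=K_\alpha\oplus K_\alpha,\qquad J'_1=K_1\oplus(-K_1),\qquad J'_2=J_2,\qquad J'_3=J_3.$$

This pair satisfies both alternatives in the hypothesis of (S), with $\sigma=1\oplus(-1)$. We have $J=J^{(2,0)}$, and $1\oplus K_1$ conjugates $J'$ to $J^{(1,1)}$. Since $K_1K_2K_3=-1$, the map $K$ is not conjugate to $-K$. Theorem 3.3 therefore applies.

In this example the difference can be seen without Section 2. Right multiplications by unit quaternions preserve $\beta_i$ and act irreducibly on $\mathbb H$. Hence $M$ is scalar, say $B=\kappa$. Also $T^2=3+2T$ and $\operatorname{tr}T=0$. So $T$ has the eigenvalue $3$ four times and the eigenvalue $-1$ twelve times. The sixteen numbers $\mu_j$ belonging to $H_{12}$ are:

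| | multiplicity 4 | multiplicity 12 |
|---|---|---|
| $J$ | $\kappa+\frac32$ | $\kappa-\frac12$ |
| $J'$ | $\kappa-\frac32$ | $\kappa+\frac12$ |

The remaining $\mu_j$ are the same for $J$ and $J'$.

More generally, let $K$ be an irreducible Clifford module with $l\equiv3\pmod4$. Then $K_1\cdots K_l$ is an involution commuting with every $K_\alpha$, so it equals $\pm1$. Since $l$ is odd, $K$ is again not conjugate to $-K$. We collect the consequences.

**Theorem 4.1.** *(A) Assertion (S) is false in the nilpotent case, and in the solvable case for every $c>0$. Counterexamples occur on spheres of dimensions $10$ and $11$ respectively.*

*(B) Let $l\equiv3\pmod4$, $a+b=a'+b'$ and $\{a,b\}\ne\{a',b'\}$. The spheres $|X|^2+|Z|^2=r^2$ in the Heisenberg-type groups $H_l^{(a,b)}$ and $H_l^{(a',b')}$ are non-isospectral for all small radii, and for all but countably many radii. The same holds for geodesic spheres of equal radius in their Damek–Ricci extensions.*

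Part (B) also contradicts the corresponding claims of [Sz3, Theorem 4.9] and [Sz4, Theorem 1.1].

**Remark 4.2.** The defect in the published proof, found by Fürstenau, is visible in degree one. The map $\kappa^*$ of [Sz3, (3.17)] is required to send $\langle Q\pm\sqrt{-1}\,AQ,X\rangle$ to $\langle Q\pm\sqrt{-1}\,A'Q,X\rangle$ for every $Q\in\mathbf v$. Adding the two requirements shows that $\kappa^*$ fixes every linear form. Subtracting them then gives $A=A'$.

### Sphere×torus-type manifolds

Under the hypotheses of (S) we have $(sA+F)^2=s^2A^2+F^2=(sA'+F)^2$ for all $s\in\mathbb R$ and $F=J_Z$, $Z\perp e$. Thus $J_Z^2=J_Z'^2$ for every $Z\in\mathbf z$. This suffices for the following known result, whose proof is that of [Sz1, GW, GGSWW, GSz].

**Theorem 4.3.** *Suppose that $J_Z^2=J_Z'^2$ for all $Z$. Let $\Gamma\subset\mathbf z$ be a full lattice, and let $P$ be a closed $\mathrm O(\mathbf v)$-invariant hypersurface in the $(X,u)$-space. Then $g_J$ and $g_{J'}$ induce isospectral metrics on $P\times(\mathbf z/\Gamma)$.*

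*Proof.* Give $P$ the metric $g_P$ induced by $e^{-cu}|dX|^2+du^2$. Both volume elements equal $e^{-lcu}\,d\mathrm{vol}_P\,dZ$. The Fourier modes $F=f(X,u)e^{\sqrt{-1}\langle\zeta,Z\rangle}$, $\zeta\in2\pi\Gamma^*$, decompose both the $L^2$ norm and the Dirichlet integral orthogonally. By (1.1),

$$|dF|^2=\Bigl|df+\tfrac{\sqrt{-1}}2f\,\langle J_\zeta X,dX\rangle\Bigr|_{g_P}^2+e^{2cu}|\zeta|^2|f|^2.$$

Skew matrices with equal squares are orthogonally conjugate, so $J'_\zeta=U_\zeta J_\zeta U_\zeta^{-1}$ for some $U_\zeta\in\mathrm O(\mathbf v)$. On each mode, the map $f\mapsto f\circ U_\zeta^{-1}$ is unitary and carries one Dirichlet integral to the other. ∎

Theorem 3.3 does not classify σ-deformations outside the families $J^{(a,b)}$, and it concerns only the hypersurfaces $\Sigma_r$. Whether some other pair satisfying the hypotheses of (S) is isospectral but not isometric on some sphere-type hypersurface is not decided here.

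## References

[AS] T. Arias-Marco and D. Schueth, *Local symmetry of harmonic spaces as determined by the spectra of small geodesic spheres*, Geom. Funct. Anal. 22 (2012); arXiv:1001.1611.

[Be] M. Berger, *Sur les premières valeurs propres des variétés riemanniennes*, Compositio Math. 26 (1973).

[CDKR] M. Cowling, A. Dooley, A. Korányi and F. Ricci, *H-type groups and Iwasawa decompositions*, Adv. Math. 87 (1991).

[DLS] F. Dyson, E. Lieb and B. Simon, *Phase transitions in quantum spin systems with isotropic and nonisotropic interactions*, J. Stat. Phys. 18 (1978).

[EI] A. El Soufi and S. Ilias, *Laplacian eigenvalue functionals and metric deformations on compact manifolds*, J. Geom. Phys. 58 (2008); arXiv:math/0701777.

[FW] M. M. Fall and T. Weth, *Sharp local estimates for the Szegö–Weinberger profile in Riemannian manifolds*, arXiv:1110.4770.

[Fu] H. Fürstenau, *Über Isospektralität von topologischen Bällen*, Diplomarbeit, Bonn, 2006 (cited here through [AS] and [Sz4]).

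[G] C. Gordon, *Isospectral deformations of metrics on spheres*, Invent. Math. 145 (2001).

[GGSWW] C. Gordon, R. Gornet, D. Schueth, D. Webb and E. Wilson, *Isospectral deformations of closed Riemannian manifolds with different scalar curvature*, Ann. Inst. Fourier 48 (1998).

[GSz] C. Gordon and Z. I. Szabó, *Isospectral deformations of negatively curved Riemannian manifolds with boundary which are not locally isometric*, Duke Math. J. 113 (2002).

[GW] C. Gordon and E. Wilson, *Continuous families of isospectral Riemannian metrics which are not locally isometric*, J. Differential Geom. 47 (1997).

[K] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[L] S. Lang, *Algebra*, 3rd ed., Springer, 2002.

[Sz1] Z. I. Szabó, *Locally non-isometric yet super isospectral spaces*, Geom. Funct. Anal. 9 (1999).

[Sz2] Z. I. Szabó, *Isospectral pairs of metrics on balls, spheres, and other manifolds with different local geometries*, Ann. of Math. 154 (2001), 437–475.

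[Sz3] Z. I. Szabó, *A cornucopia of isospectral pairs of metrics on spheres with different local geometries*, Ann. of Math. 161 (2005), 343–395; arXiv:math/0011034, whose numbering we follow.

[Sz4] Z. I. Szabó, *Reconstruction of the intertwining operator and new striking examples added to "Isospectral pairs of metrics on balls and spheres with different local geometries"*, arXiv:math/0510202.

[Sz5] Z. I. Szabó, remarks on [AS], arXiv:1003.5670.
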